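\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{deff*}{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Geodesically decreasing heat kernels]
{Geodesically decreasing heat kernels:\\ a four-dimensional example and\\ the classification of flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the compact flat manifolds whose heat kernel decreases along minimal geodesics at all times. They are the products of circles, honeycomb tori, and one new example, the torus of the lattice $D_4$. On any other flat manifold, monotonicity holds at finitely many times at most, and their number is bounded in terms of the dimension. In dimension two it holds at no time. This settles a question of Burchard and Mart\'inez.
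\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec-intro}

Heat released from a point of Euclidean space is distributed at time $t$ according to the kernel
\[
K_t(x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}\,,
\]
so the temperature falls as one moves away from the source. The same is true on spheres and hyperbolic spaces, and about the pole of a compact rotationally symmetric manifold~\cite{CY,ACMM}. In general the heat kernel is not a function of distance. Alonso-Or\'an, Chamizo, Mart\'inez, and Mas~\cite{ACMM} asked whether it still decreases along geodesics up to the cut locus, as it does on rectangular tori. Burchard and Mart\'inez showed that this fails for generic metrics, and they analyzed flat tori of dimension two.

\begin{theorem}[Planar lattices~{\cite[Theorem 2.1]{BM}}]\label{thm-BM}
On the honeycomb torus, the quotient of $\RR^2$ by a regular triangular lattice, the heat kernel decreases along minimal geodesics at all times. A flat two-dimensional torus with this property along a sequence of times $t_k\to\infty$ is rectangular or a honeycomb torus.
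\end{theorem}

They asked which examples exist in higher dimensions and in higher genus. They also asked whether another flat two-dimensional torus, or a flat Klein bottle, can have the property at even one time. More recently they proved that monotonicity along a sequence $t_k\to\infty$ singles out the round metrics on $\SS^2$~\cite{BM2}.

Related work concerns critical points. Chen, Long, and Zhang~\cite{CLZ} proved that the heat kernel of a flat two-dimensional torus always has four or six. On the honeycomb torus, Baernstein~\cite{Ba} had shown that the coldest points are at all times the \emph{deep holes}, the points farthest from the lattice. Bachoc, Moustrou, Vallentin, and Zimmermann~\cite{BMVZ} obtained the same conclusion for all root lattices at small times, and asked whether it persists for all times.

In this paper we extend Theorem~\ref{thm-BM} to flat manifolds of any dimension. Exactly one more irreducible example appears. It is defined by
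\[
D_4=\{x\in\ZZ^4 : x_1+x_2+x_3+x_4\ \text{is even}\}\,,
\]
the lattice whose Voronoi cell is the regular $24$-cell. Symmetry alone does not guarantee monotonicity: the face-centered cubic lattice, $E_8$, and the Leech lattice all fail. We also answer the question about a single time, the question about higher genus, and the case $D_4$ of the question in~\cite{BMVZ}.

\section{\bf Main results}\label{sec-main}

Unless stated otherwise, manifolds are compact, connected, and without boundary, and $K_t$ is the fundamental solution of $\partial_tu=\Delta u$.

\begin{deff*}[Geodesic monotonicity~\cite{BM}]
The kernel $K_t$ is \emph{geodesically decreasing} if $s\mapsto K_t(\gamma(0),\gamma(s))$ is non-increasing for every minimal geodesic $\gamma$. It is \emph{strictly} so if these functions are strictly decreasing whenever $\gamma$ is non-constant.
\end{deff*}

By a \emph{$D_4$-torus} we mean $\RR^4/\Lambda$ with $\Lambda$ similar to $D_4$.

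\begin{theorem}\label{thm-main}
For each $n\ge1$ there is an integer $N(n)$ such that the following holds for every flat manifold $M$ of dimension $n$.
\begin{enumerate}
\item If $M$ is a Riemannian product of circles, honeycomb tori, and $D_4$-tori, of arbitrary sizes, then $K_t$ is strictly geodesically decreasing for all $t>0$.
\item If $K_t$ is geodesically decreasing at $N(n)$ distinct times, then $M$ is such a product.
\end{enumerate}
\end{theorem}

The times in Part (2) are arbitrary; they need not be large or small. For two parts of the classification one time is enough.

\begin{theorem}\label{thm-single}
Let $M$ be a flat manifold whose heat kernel is geodesically decreasing at one time $t>0$. Then $M$ is a torus. If $M$ has dimension two, it is rectangular or a honeycomb torus.
\end{theorem}

Thus we may take $N(2)=1$. We expect that $N(n)=1$ is admissible for all $n$, but we have not proved this for any $n\ge3$, and our argument gives no numerical value for $N(n)$ in that range.

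The proof of Part (1) also locates the coldest points.

\begin{corr}\label{cor-cold}
For every $\alpha>0$, the function $x\mapsto\sum_{v\in D_4}e^{-\alpha|x-v|^2}$ attains its minimum precisely at the deep holes of $D_4$.
\end{corr}

In~\cite{BMVZ} the deep holes were shown to be minimizers for $\alpha\ge5$. Finally, flatness can be relaxed at the cost of using more times.

\begin{corr}\label{cor-curved}
Let $M$ be a surface, or a manifold of nonpositive sectional curvature. Suppose that the set of times at which $K_t$ is geodesically decreasing has a limit point in $(0,\infty]$. Then $M$ is one of the tori in Theorem~\ref{thm-main}(1), a round $\SS^2$, or a round $\RR\PP^2$.
\end{corr}

We now fix notation and prove the lemma that drives the classification. Let $\Lambda\subset\RR^n$ be a lattice of rank $n$, with dual lattice $\Lambda'$. On $M=\RR^n/\Lambda$ we have $K_t(x,y)=f_t(x-y)$, where
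\begin{equation}\label{eq:f}
f_t(x)=\sum_{v\in\Lambda}\frac{e^{-|x-v|^2/4t}}{(4\pi t)^{n/2}}
=\sum_{\xi\in\Lambda'}\frac{e^{-4\pi^2t|\xi|^2}}{\mathrm{vol}(M)}\cos(2\pi\xi\cdot x)\,.
\end{equation}
The second series shows that $f_t$ attains its maximum exactly on $\Lambda$. Let $\Lambda(x)$ be the set of lattice points nearest to $x$, and $P(x)$ its convex hull. The Voronoi cell is $C=\{x:0\in\Lambda(x)\}$. The minimal geodesics from the origin are the segments $[0,x]$ with $x\in C$. Therefore $K_t$ is geodesically decreasing if and only if $x\cdot\nabla f_t(x)\le0$ on $C$, that is,
\begin{equation}\label{eq:mono}
(x-v)\cdot\nabla f_t(x)\le 0\qquad\text{for all }x\in\RR^n,\ v\in\Lambda(x)\,.
\end{equation}
We call $c\in\RR^n$ a \emph{center} if it lies in the relative interior of $P(c)$. At centers, these inequalities force equations.

\begin{lemma}\label{lem-center}
Suppose that \eqref{eq:mono} holds at time $t$. Let $c$ be a center, and $L$ the linear span of $\Lambda(c)-c$. Then $\nabla f_t(c)=0$, and the Hessian $H$ of $f_t$ at $c$ satisfies $z\cdot Hy=0$ for all $z\in L$, $y\in L^\perp$.
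\end{lemma}

\begin{proof}
Write $c$ as a convex combination of all points of $\Lambda(c)$, with positive weights. For small $y\in L^\perp$ we have $\Lambda(c+y)=\Lambda(c)$, so
\begin{equation}\label{eq:near}
(c+y-v)\cdot\nabla f_t(c+y)\le0\qquad(v\in\Lambda(c))\,.
\end{equation}
The weighted average of these inequalities reads $y\cdot\nabla f_t(c+y)\le0$. Applied to $\pm y\to0$, it gives $\nabla f_t(c)\perp L^\perp$. For $y=0$ the average of the left hand sides in \eqref{eq:near} is zero, so each of them vanishes and $\nabla f_t(c)\perp L$. Hence $\nabla f_t(c)=0$. Now \eqref{eq:near} becomes $(c-v)\cdot Hy\le O(|y|^2)$, and using $\pm y$ again we get $(c-v)\cdot Hy=0$.
\end{proof}

Section~\ref{sec-example} treats the new example, and Section~\ref{sec-single} proves Theorem~\ref{thm-single}. In Section~\ref{sec-balanced} we obtain the classification from infinitely many times, and in Section~\ref{sec-number} we reduce their number to $N(n)$. Corollary~\ref{cor-curved} is proved in Section~\ref{sec-curved}.

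\section{\bf The four-dimensional example}\label{sec-example}

Strict monotonicity will come for free from the following observation.

\begin{lemma}\label{lem-line}
For any lattice and any $t>0$, the function $f_t$ is not constant on any line segment.
\end{lemma}

\begin{proof}
Otherwise, by analyticity, $f_t(x+sz)$ is constant in $s\in\RR$ for some $x$ and some $z\ne0$. By \eqref{eq:f}, the sum $\sum_v e^{-|x-v|^2/4t}e^{sz\cdot(v-x)/2t}$ is then a multiple of $e^{s^2|z|^2/4t}$. So an atomic measure and a Gaussian density have the same Laplace transform, which is impossible.
\end{proof}

Given orthonormal coordinates on $\RR^n$ and a point $a=(a_1,\dots,a_n)$ with positive entries, consider the simplex
\begin{equation}\label{eq:S}
S=\Bigl\{x: 1\ge \frac{x_1}{a_1}\ge\frac{x_2}{a_2}\ge\dots\ge\frac{x_n}{a_n}\ge0\Bigr\}\,.
\end{equation}
Its vertices form a path from $0$ to $a$ with mutually orthogonal steps.

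\begin{prop}\label{prop-simplex}
Suppose that $S\cap\Lambda=\{0\}$ and that the reflections in the facets of $S$ preserve $\Lambda$. Then $K_t$ is strictly geodesically decreasing on $\RR^n/\Lambda$ for all $t>0$. The minimizers of $f_t$ are exactly the images of $a$ under the isometries that preserve $\Lambda$.
\end{prop}

The plan of controlling partial derivatives on a fundamental simplex comes from the planar case~\cite{Ba,BM}. We replace the maximum principle by an energy estimate. It works because $S$ is a lip domain in the sense of~\cite{AB,KR}. The fact that a sign change of coordinates of the gradient can preserve tangency to the boundary of such a domain was used for the hot spots problem in~\cite{R,KR}.

\begin{proof}
Let $\rho$ be a smooth, radially non-increasing probability density, supported in a ball about $0$ of radius less than $\dist(S,\Lambda\setminus\{0\})$. Then $u(\cdot,t)=\rho*f_t$ solves the heat equation with initial values $\sum_v\rho(x-v)$, and it is invariant under the reflections in the facets of $S$. Set
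\[
W=(W_1,\dots,W_n),\quad W_i=\max\{\partial_iu,0\},\qquad E(t)=\frac12\int_S|W|^2\,.
\]
On $S$ the initial values equal $\rho$ and all coordinates are nonnegative, so $E(0)=0$. Since $W$ is Lipschitz, integration by parts gives
\[
E'(t)=-\int_S\sum_i|\nabla W_i|^2+\int_{\partial S}W\cdot(D^2u)\nu\,,
\]
where $\nu$ is the outer normal.

By symmetry, $\nu\cdot\nabla u=0$ on each facet. Differentiating along the facet, we see that $(D^2u)\nu$ is normal to it. On the other hand, $W$ is tangent to each facet. Indeed, on the facet $x_i/a_i=x_{i+1}/a_{i+1}$ we have $\partial_iu/a_i=\partial_{i+1}u/a_{i+1}$, hence $W_i/a_i=W_{i+1}/a_{i+1}$. On the facets $x_1=a_1$ and $x_n=0$ we have $W_1=0$ and $W_n=0$, respectively. Thus the boundary integral vanishes, and $E\equiv0$. Shrinking the support of $\rho$ to a point, we obtain
\begin{equation}\label{eq:partials}
\partial_if_t\le0\quad\text{on }S\qquad(i=1,\dots,n,\ t>0)\,.
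\end{equation}
In particular $x\cdot\nabla f_t(x)\le0$ on $S$.

The reflections in the $n$ facets through $0$ generate a finite group $G$, which preserves $C$ and $f_t$. Every $G$-orbit meets the cone spanned by $S$: take the point of the orbit nearest to a fixed interior point of the cone. The last facet of $S$ lies in the bisector of $0$ and its mirror image $(2a_1,0,\dots,0)\in\Lambda$. So the part of $C$ in the cone is contained in $S$, and the $G$-images of $S$ cover $C$. This proves geodesic monotonicity, which is strict by Lemma~\ref{lem-line}.

Finally, if $x\in S\setminus\{a\}$, then $a-x$ has nonnegative coordinates. By \eqref{eq:partials} and Lemma~\ref{lem-line}, $f_t(x)>f_t(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1) and Corollary~\ref{cor-cold}]
Proposition~\ref{prop-simplex} applies to $\ZZ$ with $a=\frac12$, and to the triangular lattice containing $(1,0)$ as a shortest vector with $a=(\frac12,\frac1{2\sqrt3})$. These cases were known.

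For $D_4$, let $S$ have the vertices
\[
0,\quad(\tfrac12,\tfrac12,0,0),\quad(\tfrac23,\tfrac13,\tfrac13,0),\quad(\tfrac34,\tfrac14,\tfrac14,\tfrac14),\quad a=(1,0,0,0)\,.
\]
Their successive differences are positive multiples of the orthogonal vectors $(1,1,0,0)$, $(1,-1,2,0)$, $(1,-1,-1,3)$, and $r=(1,-1,-1,-1)$. So $S$ has the form \eqref{eq:S} in a rotated frame. It lies in the closed unit ball, hence $S\cap D_4=\{0\}$. Its facets lie in the hyperplanes
\[
x_1+x_2=1,\quad x_2=x_3,\quad x_3=x_4,\quad x_4=0,\quad x\cdot r=0\,.
\]
The first reflection is $x\mapsto x-(x_1+x_2-1)(1,1,0,0)$, and the next three are signed permutations. The last is $x\mapsto x-\frac12(x\cdot r)r$, where $r\in D_4$ and $x\cdot r$ is even for $x\in D_4$. All five preserve $D_4$, and the proposition applies.

The point $a$ is at distance $1$ from $D_4$, and all other points of $S$ have length less than $1$. The images of $a$ are therefore exactly the deep holes, which proves the corollary.

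The heat kernel of a product is the product of the positive heat kernels of the factors, and a minimal geodesic projects to minimal geodesics. Thus products inherit monotonicity. It is strict by Lemma~\ref{lem-line}.
\end{proof}

\section{\bf Non-monotonicity at a single time}\label{sec-single}

\subsection{Tori}

The polytopes $P(x)$ are the cells of a $\Lambda$-periodic face-to-face tessellation of $\RR^n$, the Delaunay tessellation (see~\cite[Chapter 2]{CS}). The vertex set of $P(x)$ is $\Lambda(x)$. A vector $v$ is \emph{relevant} if $[0,v]$ is an edge of the tessellation. The relevant vectors generate $\Lambda$, and the facets of $C$ are the sets $C\cap(C+v)$ with $v$ relevant. We recall two standard facts, valid in all dimensions.

\begin{lemma}\label{lem-delaunay}
If $[p,q]$ is an edge with midpoint $m$, then $\Lambda(m)=\{p,q\}$. Every two-dimensional cell is an acute triangle or a rectangle.
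\end{lemma}

\begin{proof}
Choose $x$ with $\Lambda(x)=\{p,q\}$. For any other $w\in\Lambda$, both $w$ and $2m-w$ are farther from $x$ than $p$ and $q$ are. The parallelogram law gives $|w-m|>|p-m|$.

If $p,q,r\in\Lambda(x)$, then
\[
|x-(p+r-q)|^2=|x-q|^2+2(p-q)\cdot(r-q)\,.
\]
So the angle at $q$ is at most $\pi/2$, and if it equals $\pi/2$ then $p+r-q\in\Lambda(x)$. A convex polygon without obtuse angles is a triangle or a rectangle, and right triangles are excluded.
\end{proof}

For $\sigma>0$ let $\theta_\sigma(x)=\sum_{j\in\ZZ}e^{-\sigma(x-j)^2}$. Following Montgomery~\cite{Mo}, we factor out the zeros of its derivative.

\begin{lemma}\label{lem-Q}
We have $\theta_\sigma'(x)=-Q_\sigma(x)\sin2\pi x$, where $Q_\sigma$ is even, positive, and $1$-periodic, and
\[
e^{-\sigma x^2}Q_\sigma(0)\le Q_\sigma(x)\le Q_\sigma(0)\,.
\]
\end{lemma}

\begin{proof}
By Jacobi's triple product, $\theta_\sigma(x)=F(\cos2\pi x)$, where $F(c)$ is a positive multiple of $\prod_{j\ge1}(1+2q^{2j-1}c+q^{4j-2})$ and $q=e^{-\pi^2/\sigma}$. The factors are positive increasing affine functions on $[-1,1]$. Hence $F'$ is positive and increasing, and $F'/F$ is decreasing. For $Q_\sigma(x)=2\pi F'(\cos2\pi x)$ this gives
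\[
1\ge \frac{Q_\sigma(x)}{Q_\sigma(0)}\ge\frac{\theta_\sigma(x)}{\theta_\sigma(0)}\,.
\]
Finally, $\theta_\sigma(x)=e^{-\sigma x^2}\sum_je^{-\sigma j^2}\cosh(2\sigma jx)\ge e^{-\sigma x^2}\theta_\sigma(0)$.
\end{proof}

\begin{prop}\label{prop-mixed}
Let $\Lambda\subset\RR^2$ have the basis $(1,0)$, $(a,b)$, with $0<a<\frac12$, $b>0$, and $(1-a)^2+b^2\ge1$. Then $\partial_1\partial_2f_t(\frac12,0)<0$ for all $t>0$.
\end{prop}

\begin{proof}
Set $s=1/(4t)$. The hypotheses give $b^2\ge a(2-a)\ge\frac32a$, and hence $a^2/b^2\le\frac13$. We will use the bound $|\sin2\pi ka|\le k\sin2\pi a$ for $k\ge1$.

\emph{Case $s\ge4$.} Up to a positive factor, $f_t=\sum_ke^{-s(x_2-kb)^2}\theta_s(x_1-ka)$. Therefore $-\partial_1\partial_2f_t(\frac12,0)$ is a positive multiple of
\[
\sum_{k\ge1}k\,e^{-sb^2k^2}\,Q_s(\tfrac12-ka)\sin2\pi ka\,.
\]
The first term is positive. A negative term has $k>1/(2a)$, so that $k\ge2$ and $b^2>3/(4k)$. By Lemma~\ref{lem-Q}, its modulus divided by the first term is at most
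\[
k^2\exp\Bigl(\frac s4-\frac{3s}4\Bigl(k-\frac1k\Bigr)\Bigr)\le k^2e^{5/2-3k}\,.
\]
Since $\sum_{k\ge2}k^2e^{5/2-3k}<0.14$, the sum is positive.

\emph{Case $s\le4$.} The dual lattice consists of the points $(k,(j-ka)/b)$ with $j,k\in\ZZ$. We differentiate the second series in \eqref{eq:f} and sum over $j$. With $\sigma=\pi^2/(sb^2)$, we find that $-\partial_1\partial_2f_t(\frac12,0)$ is a positive multiple of
\[
\sum_{k\ge1}(-1)^{k-1}k\,e^{-\pi^2k^2/s}\,Q_\sigma(ka)\sin2\pi ka\,.
\]
The first term is again positive. As $\sigma a^2\le\pi^2/(3s)$ and $\pi^2/s>2$, for $k\ge2$ the modulus of the $k$-th term divided by the first is at most
\[
k^2\exp\Bigl(-\frac{\pi^2}s(k^2-1)+\sigma a^2\Bigr)\le k^2e^{-2(k^2-4/3)}\,.
\]
These bounds add up to less than $0.02$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-single} for two-dimensional tori]
Two adjacent sides of a Delaunay cell form a basis of $\Lambda$, because they span a triangle without further lattice points. If $\Lambda$ is neither rectangular nor regular triangular, Lemma~\ref{lem-delaunay} provides an acute Delaunay triangle with sides $\ell_1\le\ell_2\le\ell_3$ and $\ell_1<\ell_3$. After a similarity, which only rescales time, its vertices are $0$, $v=(1,0)$, and $(a,b)$ with $b>0$, where $[0,v]$ is the side of middle length and $[0,(a,b)]$ is the shortest. Then $0<a<\frac12$ and $(1-a)^2+b^2\ge1$.

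By Lemma~\ref{lem-delaunay}, $v/2$ is a center with $\Lambda(v/2)=\{0,v\}$. If $K_t$ were geodesically decreasing, Lemma~\ref{lem-center} would give $\partial_1\partial_2f_t(v/2)=0$, contrary to Proposition~\ref{prop-mixed}.
\end{proof}

\subsection{Other flat manifolds}

If $K_t$ is geodesically decreasing, then $K_t(x,\cdot)$ has a critical point at $x$. By symmetry of the kernel, $K_t(x,x)$ is then constant~\cite[Lemma 5.1]{BM}. The next proposition therefore completes the proof of Theorem~\ref{thm-single}.

\begin{prop}\label{prop-diagonal}
If $M$ is flat and $K_t(x,x)$ is constant on $M$ for one $t>0$, then $M$ is a torus.
\end{prop}

\begin{proof}
By Bieberbach's theorem, $M=\RR^n/\Gamma$, where the translations in $\Gamma$ form a lattice $\Lambda$ and the linear parts form a finite group, of order $h$ say, that preserves $\Lambda$. The elements of $\Gamma$ with linear part $A$ are the maps $x\mapsto Ax+b$ with $b\in b_A+\Lambda$. Summing the relation $b_{AB}\equiv b_A+Ab_B \pmod\Lambda$ over $B$ shows that each of them moves the point $h^{-1}\sum_Bb_B$ by a vector in $h^{-1}\Lambda$. Taking this point as the origin, we may assume that $b_A\in h^{-1}\Lambda$.

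For $b\in b_A+\Lambda$, write $b=b'+b''$, where $b'=h^{-1}\sum_{k=0}^{h-1}A^kb$ is the orthogonal projection of $b$ onto the kernel of $I-A$. Since $I-A$ divides $I-A^k$, the vector $b''$ belongs to $L_A:=(I-A)h^{-2}\Lambda$, which is a lattice in the range of $I-A$. The method of images gives
\[
(4\pi t)^{n/2}K_t(x,x)=\sum_A\int e^{-|(I-A)x-y|^2/4t}\,d\mu_A(y)\,,
\]
where $\mu_A=\sum_{b\in b_A+\Lambda}e^{-|b'|^2/4t}\delta_{b''}$. This is a nonzero positive measure on $L_A$, invariant under translation by $(I-A)\Lambda$.

Replace $x$ by $x+z$ and sum over $z\in h^{-2}\Lambda/\Lambda$. This turns $\mu_A$ into an $L_A$-invariant measure on $L_A$, that is, a positive multiple $c_A$ of counting measure. Consequently
\[
\sum_Ac_A\sum_{y\in L_A}e^{-|(I-A)x-y|^2/4t}
\]
is constant in $x$. By \eqref{eq:f}, each inner sum is maximal exactly when $(I-A)x\in L_A$. All of them are maximal at $x=0$, hence they must be maximal at every $x$. This forces $A=I$, and so $\Gamma=\Lambda$.
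\end{proof}

\section{\bf Balanced lattices}\label{sec-balanced}

A \emph{shell} about $c$ is a nonempty set of the form $\{v\in\Lambda:|v-c|=r\}$. We call $\Lambda$ \emph{balanced} if, for every center $c$, every shell about $c$ has centroid $c$. The short-time part of the next lemma is as in~\cite{BMVZ}.

\begin{lemma}\label{lem-finite}
The lattice $\Lambda$ is balanced if and only if $\nabla f_t(c)=0$ for all centers $c$ and all $t>0$. If $\Lambda$ is not balanced, then $K_t$ is geodesically decreasing at finitely many times at most.
\end{lemma}

\begin{proof}
Fix a center $c$ and $y\in\RR^n$, and let $g(t)=y\cdot\nabla f_t(c)$. By \eqref{eq:f},
\[
g(t)=\frac{1}{2t(4\pi t)^{n/2}}\sum_r\alpha_re^{-r^2/4t}=\sum_\lambda\beta_\lambda e^{-\lambda t}\,,
\]
where $\alpha_r=\sum_{|v-c|=r}y\cdot(v-c)$, and $r$ and $\lambda$ range over discrete sets. If $\Lambda$ is balanced, then $g\equiv0$. Otherwise we can choose $c$ and $y$ so that some $\alpha_r$ is nonzero. The first nonzero term dominates as $t\to0$, so $g$ has no zeros near $0$. Then some $\beta_\lambda$ is nonzero, and the first such term dominates as $t\to\infty$. Being analytic, $g$ has finitely many zeros. By Lemma~\ref{lem-center}, monotonicity fails at all other times.
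\end{proof}

Since $f_t$ factors over an orthogonal sum of lattices, the first statement shows that orthogonal summands of a balanced lattice are balanced. The aim of this section is the following result.

\begin{prop}\label{prop-balanced}
A balanced lattice is an orthogonal sum of lattices similar to $\ZZ$, to the regular triangular lattice $A_2$, or to $D_4$.
\end{prop}

We begin with the Delaunay triangles. If the circumcenter of such a triangle has only the three vertices as nearest lattice points, then it is a center. It must then be the centroid, and the triangle is equilateral. In dimensions $n\ge3$, however, other lattice points may be as close or closer. We reach these triangles by an induction modeled on the Morse theory of the distance function (cf.~\cite{BE}).

\begin{lemma}\label{lem-equilateral}
In a balanced lattice, every triangular Delaunay cell is equilateral.
\end{lemma}

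\begin{proof}
Define an $\RR^n$-valued cochain on oriented edges by
\begin{equation}\label{eq:omega}
\omega([p,q])=|q-p|\,(q-p)\,.
\end{equation}
It vanishes on the boundary of a rectangle. It vanishes on the boundary of a triangle exactly when the triangle is equilateral, because the three edge vectors satisfy only one linear relation. For a cell $F$, put
\[
r(F)=\min\{\dist(y,\Lambda):F\subset P(y)\}\,.
\]
Note that $r(F')\le r(F)$ if $F'$ is a face of $F$.

Suppose that some triangular cell is not equilateral. There are finitely many cells modulo $\Lambda$, so we can choose such a triangle $T$ with $R=r(T)$ minimal. Let the minimum defining $r(T)$ be attained at $x$, and set $P=P(x)$. The point $x$ lies in the affine hull of $P$, since otherwise a small step towards the hull would preserve $\Lambda(x)$ and decrease the distance. If $P=T$, then $x$ is the circumcenter of the acute triangle $T$. It is then a center, and $T$ is equilateral. Hence $T$ is a proper face of $P$.

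We work in the affine hull of $P$. For a facet $F$ of $P$ with outer unit normal $\nu_F$, let $h_F=\nu_F\cdot(v-x)$, where $v\in F$. Call $F$ \emph{far} if $h_F>0$, and let $U$ be the union of the far facets. We make three observations.

\emph{(i) Every face of a far facet has $r<R$.} Indeed, for small $\eps>0$ we have $P(x+\eps\nu_F)=F$, and the squared distance of $x+\eps\nu_F$ from $\Lambda$ is $R^2-2\eps h_F+\eps^2$.

\emph{(ii) Every edge $[p,q]$ of $T$ lies in a far facet.} Its midpoint $m$ differs from $x$ by Lemma~\ref{lem-delaunay}. For $v\in\Lambda(x)$ we have $|v-m|\ge|p-m|$ and $|v-x|=|p-x|$, hence $(m-x)\cdot(v-p)\le0$, with equality for $v=p,q$. So $m-x$ lies in the normal cone of $P$ at the edge. That is, $m-x=\sum\lambda_F\nu_F$ with $\lambda_F\ge0$, where $F$ runs over the facets containing the edge. Taking the inner product with $m-x$ gives $\sum\lambda_Fh_F>0$.

\emph{(iii) $U$ is contractible.} By (i), the facets containing $T$ are not far, so $x$ is not in the relative interior of $P$. The closed convex cone generated by $P-x$ is therefore not the whole space, and its intersection with the unit sphere is contractible. Each ray from $x$ in this cone has a last point in $P$, and these last points are exactly the points of $U$. Thus radial projection from $x$ is a continuous bijection from the compact set $U$ onto that intersection.

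By (ii) and (iii), the cycle $\partial T$ is an integer combination of boundaries of two-dimensional cells in $U$. By (i) and the minimality of $R$, these cells are rectangles or equilateral triangles. Therefore $\omega(\partial T)=0$, a contradiction.
\end{proof}

A \emph{root lattice} is a lattice with integer inner products that is generated by vectors of squared length $2$. The last step of the next proof recovers a characterization of root lattices due to Rajan and Shende~\cite{RS}.

\begin{lemma}\label{lem-root}
If every triangular Delaunay cell of $\Lambda$ is equilateral, then $\Lambda$ is an orthogonal sum of rescaled root lattices.
\end{lemma}

\begin{proof}
The cochain \eqref{eq:omega} vanishes on the boundary of every two-dimensional cell. As $\RR^n$ is simply connected, there is a map $\varphi:\Lambda\to\RR^n$ with $\varphi(0)=0$ and $\varphi(q)-\varphi(p)=\omega([p,q])$ for all edges. Since $\omega$ is translation invariant, $\varphi$ is additive. It extends to a linear map with $\varphi(v)=|v|v$ for every relevant $v$. Let $\Lambda_\ell$ be the group generated by the relevant vectors of length $\ell$, and $E_\ell$ its real span. The spaces $E_\ell$ lie in distinct eigenspaces of $\varphi$, so $\RR^n=\bigoplus E_\ell$ and $\Lambda=\bigoplus\Lambda_\ell$.

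To see that the sum is orthogonal, fix $\ell$ and let $E'$ be the sum of the other spaces. Define a linear involution $J$ by $Jx\cdot u=x\cdot u$ for $u\in E_\ell$, and $Jx\cdot u=-x\cdot u$ for $u\in E'$. It preserves
\[
C=\{x:|x\cdot w|\le\tfrac12|w|^2\ \text{for all relevant }w\}\,.
\]
For each relevant $v\in E_\ell$ it also preserves the facet $C\cap(C+v)$, and so it fixes the centroid of that facet. The facet is symmetric about $v/2$. Hence $Jv=v$, which means that $v\perp E'$.

The Voronoi cell of an orthogonal sum is the product of the Voronoi cells. So all relevant vectors of the lattice $\Lambda_\ell$ have length $\ell$, and we rescale to $\ell^2=2$. If $z\in\Lambda_\ell\setminus\{0\}$ is not relevant, there is a point $w\in\Lambda_\ell\setminus\{0,z\}$ with $|w-z/2|\le|z/2|$, that is, $|z|^2\ge|w|^2+|z-w|^2$. It follows that shortest vectors are relevant, and that all other nonzero vectors have squared length at least $4$. If $v\ne w$ are relevant and $v\cdot w>0$, then $|v-w|^2=4-2v\cdot w<4$, so $v\cdot w=1$. Thus the generators of $\Lambda_\ell$ have integer inner products.
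\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-balanced}]
By Witt's theorem, a root lattice is an orthogonal sum of copies of $A_n$ $(n\ge1)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, and $E_8$~\cite[Chapter 4]{CS}. In view of Lemmas~\ref{lem-equilateral} and~\ref{lem-root}, it remains to show that none of these is balanced, apart from $A_1$, $A_2$, and $D_4$.

Let $v_0=0,v_1,\dots,v_k$ be lattice points at mutual distance $\sqrt2$, with centroid $c$. For any $w$,
\[
|w-c|^2=\frac1{k+1}\sum_{i=0}^k|w-v_i|^2-\frac k{k+1}\,.
\]
This equals $\frac k{k+1}$ at the points $v_i$, and is at least $2-\frac k{k+1}$ at all other lattice points. Hence $c$ is a center. The second value is attained exactly on
\[
X=\{w\in\Lambda:|w|^2=2,\ w\cdot v_i=1\ \text{for }1\le i\le k\}\,,
\]
so $X$ is a shell about $c$ if it is nonempty. In each case below, $c$ has first coordinate $\frac k{k+1}$, while the points of $X$ share a different first coordinate.

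\emph{The lattices $A_n$, $n\ge3$.} Here $A_n=\{x\in\ZZ^{n+1}:\sum x_i=0\}$. Take $v_1=e_1-e_2$ and $v_2=e_1-e_3$. Then $X=\{e_1-e_j:j\ge4\}$.

\emph{The lattices $D_n$, $n\ge5$.} Here $D_n=\{x\in\ZZ^n:\sum x_i\ \text{even}\}$. Take $v_i=e_1+e_{i+1}$ for $1\le i\le3$. Then $X=\{e_1\pm e_j:j\ge5\}$.

\emph{The lattices $E_6$, $E_7$, $E_8$.} The vectors of squared length $2$ in $E_8$ are $\pm e_i\pm e_j$, and $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs. We realize $E_n$ as $\{x\in E_8:x_n=\dots=x_8\}$. Take $v_i=e_1+e_{i+1}$ for $1\le i\le k$, where $k=4,5,7$ for $n=6,7,8$, respectively. An integer vector in $X$ would have the form $e_1\pm e_j$ with $j>k+1$, and $E_n$ contains no such vector. So all points of $X$ have first coordinate $\frac12$, and $(\frac12,\dots,\frac12)\in X$.

In each case the centroid of $X$ differs from $c$.
\end{proof}

\section{\bf The number of times}\label{sec-number}

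For a flat manifold outside the list in Theorem~\ref{thm-main}, we now know that monotonicity holds at finitely many times at most. To bound their number uniformly we use the o-minimal structure $\RR_{\mathrm{an},\exp}$~\cite{DMM}, to which the word \emph{definable} will refer. Definability is preserved by first-order constructions, including differentiation. In a definable family of subsets of $\RR$, the finite members have bounded cardinality~\cite[Chapter 3]{vdD}.

Write $Y[x]=x^TYx$. Let $\mathcal R_\kappa$ be the cone of matrices $U^T\mathrm{diag}(d_1,\dots,d_n)U$, where $U$ is upper unitriangular with entries bounded by $\kappa$, all $d_i$ are positive, and $d_i\le\kappa d_{i+1}$. By Hermite reduction, every lattice has a basis with Gram matrix in $\mathcal R_2$. For $a,b\in\RR^n$ and $\tau$ in the Siegel upper half-space, set
\[
\Phi(a,b,\tau)=(\det\operatorname{Im}\tau)^{1/4}\,\Bigl|\sum_{p\in\ZZ^n}e^{\pi i\tau[p+a]+2\pi i(p+a)\cdot b}\Bigr|\,.
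\]
Let $\mathfrak F_n$ be Siegel's fundamental domain for $\mathrm{Sp}(2n,\ZZ)$. We need three known facts.
\begin{enumerate}
\item[(a)] Riemann's theta function $\vartheta(z,\tau)$ is definable on the set where $\tau\in\mathfrak F_n$ and $z=\tau a+b$ with $a,b\in[0,1)^n$ \cite[Theorem 1.3]{PS}. On this set $\Phi=(\det\operatorname{Im}\tau)^{1/4}e^{-\pi(\operatorname{Im}\tau)[a]}|\vartheta(z,\tau)|$, so $\Phi$ is definable there too.
\item[(b)] $\Phi$ is $\ZZ^{2n}$-periodic in $(a,b)$. For each $\gamma\in\mathrm{Sp}(2n,\ZZ)$ there is an invertible affine map $\gamma_*$ of $\RR^{2n}$ with $\Phi(\gamma_*(a,b),\gamma\tau)=\Phi(a,b,\tau)$. This is the modulus of the theta transformation formula~\cite[Chapter II]{I}.
\item[(c)] The Siegel set $\Sigma_\kappa$, where the entries of $\operatorname{Re}\tau$ are bounded by $\kappa$ and $\operatorname{Im}\tau\in\mathcal R_\kappa$ with $d_1\ge1/\kappa$, is covered by finitely many $\mathrm{Sp}(2n,\ZZ)$-translates of $\mathfrak F_n$~\cite[\S3]{K}.
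\end{enumerate}
Together they show that $\Phi$ is definable on $[-\kappa,\kappa]^{2n}\times\Sigma_\kappa$ for every $\kappa$.

\begin{lemma}\label{lem-definable}
For each $\rho>0$, the function $\Theta(Y,x)=\sum_{w\in\ZZ^n}e^{-\pi Y[w+x]}$ is definable on $\mathcal R_2\times[-\rho,\rho]^n$.
\end{lemma}

\begin{proof}
Partition $\mathcal R_2$ according to the largest index $k$ with $d_k\le1$, taking $k=0$ if there is none. Split $x=(x',x'')\in\RR^k\times\RR^{n-k}$ and complete the square:
\[
Y[x]=Y_1[x'+Bx'']+Y_2[x'']\,.
\]
Here $Y_1$ and $Y_2$ belong to the cones $\mathcal R_2$ in dimensions $k$ and $n-k$, and the entries of $B$ are bounded in terms of $n$. Poisson summation in the first $k$ variables gives
\[
\Theta(Y,x)=(\det Y)^{-1/4}\,\Phi\bigl((0,x''),(x',0),\tau\bigr)\,,\qquad
\tau=\begin{pmatrix}iY_1^{-1}&B\\B^T&iY_2\end{pmatrix}.
\]

It suffices to show that, after a permutation of coordinates, $\tau\in\Sigma_\kappa$ for some $\kappa=\kappa(n)$. Reversing the first $k$ coordinates puts $Y_1^{-1}$ in triangular form with a bounded unitriangular factor and diagonal $1/d_k,\dots,1/d_1$. The diagonal of $Y_2$ is $d_{k+1},\dots,d_n$. Both lists are bounded below by $2^{-n}$, and in both each entry is at most twice the next. Each list is thus within a factor $2^n$ of the sequence of its running maxima. Merge the two lists in increasing order of these maxima, keeping the order within each list. The resulting permutation has the required property.
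\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(2)]
By Theorem~\ref{thm-single} we need only consider tori. Use coordinates with respect to a lattice basis with Gram matrix $Y\in\mathcal R_2$. Then $f_t(x)=(4\pi t)^{-n/2}\Theta(Y/4\pi t,x)$, and the Voronoi cell is
\[
C_Y=\{x:Y[x]\le Y[x-w]\ \text{for all }w\in\ZZ^n\}\,.
\]
Given $x\in C_Y$ and $j\le n$, choose $w\in\ZZ^j\times\{0\}$ so that the first $j$ entries of $U(x-w)$ have modulus at most $\frac12$. The remaining entries agree with those of $Ux$. Hence $d_j(Ux)_j^2\le\frac14(d_1+\dots+d_j)\le2^jd_j$, and all cells $C_Y$ lie in one bounded box. Since $v/2\in C_Y$ for each relevant $v$, a fixed finite set of vectors $w$ suffices to define $C_Y$. So the family $(C_Y)$ is semialgebraic.

By Lemma~\ref{lem-definable}, the sets
\[
\mathcal T_Y=\{t>0: x\cdot\nabla_x\Theta(Y/4\pi t,x)\le0\ \text{for all }x\in C_Y\}
\]
form a definable family. Choose $N(n)$ larger than the cardinality of every finite member. If $K_t$ is geodesically decreasing at $N(n)$ times, then $\mathcal T_Y$ is infinite. By Lemma~\ref{lem-finite} the lattice is balanced, and Proposition~\ref{prop-balanced} finishes the proof.
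\end{proof}

\section{\bf The curved case}\label{sec-curved}

The reduction to flat tori rests on the fact that the diagonal of the heat kernel detects the lengths of geodesic loops. We follow the approach that Wang, Wyman, and Xi~\cite{WWX} used for surfaces.

\begin{proof}[Proof of Corollary~\ref{cor-curved}]
Let $P_\lambda(x,y)$ be the kernel of the projection onto the eigenspace of $-\Delta$ with eigenvalue $\lambda$. Under our hypothesis on the times, each $P_\lambda(x,x)$ is constant in $x$~\cite[Theorem 2.4]{BM}.

Suppose first that $M$ has nonpositive curvature, and write $M=X/\Gamma$ with $X$ simply connected. The distribution
\[
\mathcal W_x(r)=\sum_\lambda\cos(r\sqrt\lambda)\,P_\lambda(x,x)
\]
does not depend on $x$. It is the locally finite sum over $\gamma\in\Gamma$ of the wave kernels of $X$ evaluated at $(x,\gamma x)$, where $x$ also denotes a lift. As $X$ has no conjugate points, the Hadamard parametrix applies globally~\cite{Be}. For $r>0$, the term of $\gamma$ is smooth except at $r=\dist(x,\gamma x)$. Its leading singularity there is a positive multiple of a nonzero singular distribution that depends only on $n$ and on this distance. Terms with the same distance therefore cannot cancel, and the singular support of $\mathcal W_x$ in $(0,\infty)$ is $\{\dist(x,\gamma x):\gamma\ne1\}$.

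This countable set is independent of $x$, so each of the continuous functions $x\mapsto\dist(x,\gamma x)$ is constant. By a theorem of Wolf~\cite{W}, an isometry of $X$ with constant displacement acts by a translation on the Euclidean de Rham factor and trivially on its complement. Since $M$ is compact, the complement is a point. Thus $M$ is a flat torus, and Theorem~\ref{thm-main} applies.

Now let $M$ be a surface with Gauss curvature $\kappa$. The function
\[
K_t(x,x)=(4\pi t)^{-1}\bigl(1+\tfrac13\kappa(x)t+O(t^2)\bigr)
\]
is independent of $x$ for all $t$, so $\kappa$ is constant. If $\kappa>0$, then $M$ is a round $\SS^2$ or $\RR\PP^2$. Otherwise we are in the previous case.
\end{proof}

\noindent{\bf Remark.} The round $\SS^2$ and $\RR\PP^2$ do have geodesically decreasing heat kernels~\cite{ACMM}. The surfaces with this property at all times are therefore exactly these two, the rectangular tori, and the honeycomb tori.

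\end{document}
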